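\documentclass[a4paper,11pt]{article}
\usepackage[UKenglish]{babel}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumptions}[theorem]{Assumptions}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\C}{\mathscr{C}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\V}{\mathscr{V}}
\newcommand{\epito}{\twoheadrightarrow}
\newcommand{\set}[2]{\{\,#1\mid#2\,\}}
\newcommand{\fr}[1]{\Psi#1^*}
\newcommand{\pfr}[1]{\widehat{\Psi#1^*}}
\newcommand{\Eq}{\mathsf{Eq}}
\newcommand{\Reg}{\mathsf{Reg}}
\newcommand{\Img}{\mathrm{Im}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Base}{\mathbf{Free}(\mathbf{Mon}\D)}
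\newcommand{\LAN}{\mathbf{LAN}}
\newcommand{\LPV}{\mathbf{LPV}}
\newcommand{\PFM}{\mathbf{PFMon}}
\newcommand{\LTH}{\mathbf{LTH}}

\title{A Short Proof of the Fibrational Variety Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For predual varieties $\C$ and $\D$, Chen and Urbat proved that the
opfibrations of local varieties of languages in $\C$, of local pseudovarieties
of $\D$-monoids and of finitely generated profinite $\D$-monoids are
isomorphic. Passing to global sections, they obtained general forms of the
theorems of Eilenberg and Reiterman. We give a short, self-contained proof of
these results. Each of the three structures is replaced by the set of profinite
inequations it satisfies. The same sets arise in all three cases, and the
morphisms are the substitutions that preserve them. Preduality enters through a
single lemma about finite algebras, which allows a classical compactness
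argument to be applied unchanged.
\end{abstract}

\section{Introduction}

Two theorems underlie the algebraic classification of regular languages.
Eilenberg's theorem~\cite{Eil} matches \emph{varieties of languages} with
\emph{pseudovarieties of monoids}, and the theorem of Reiterman~\cite{Rei} and
Banaschewski~\cite{Ban} describes the latter by profinite equations. The first
of these survives when the boolean operations on languages are weakened,
provided that the monoids are given extra structure. Thus Pin~\cite{Pin} paired
union and intersection with ordered monoids, Pol\'ak~\cite{Pol} paired union
with idempotent semirings, and Reutenauer~\cite{Reu} paired linear combinations
with algebras over a field. One may also restrict the morphisms under which
preimages are taken, as Straubing~\cite{Str} did, or work ``locally'' over one
alphabet, as in the work of Pippenger~\cite{Pip} and of Gehrke, Grigorieff and
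Pin~\cite{GGP}.

Ad\'amek, Milius, Myers and Urbat~\cite{AMMU14,AMMU15} found a common setting
for such results. Languages form algebras in a variety $\C$, monoids live in a
variety $\D$, and the finite algebras of $\C$ are dual to those of $\D$. In
this setting Chen and Urbat~\cite{CU} introduced three categories over the
category $\Base$ of finitely generated free $\D$-monoids: the category $\LAN$
of local varieties of languages, the category $\LPV$ of local pseudovarieties,
and the category $\PFM$ of finitely generated profinite $\D$-monoids. Their
main result reads as follows.
\begin{quote}
\emph{The categories $\LAN$, $\LPV$ and $\PFM$ are isomorphic opfibrations over
$\Base$. Their global sections yield bijections between varieties of languages
in $\C$, pseudovarieties of $\D$-monoids and profinite equational theories of
$\D$-monoids.}
\end{quote}
The proof in~\cite{CU} starts from the General Local Variety Theorem, which is
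the main result of~\cite{AMMU14} and is obtained by dualising automata. It also
imports a dual description of preimages from~\cite{AMMU15}, and then uses
pro-completions and the Grothendieck construction. Later proofs of the variety
theorem apply to algebras for a monad. That of Urbat, Ad\'amek, Chen and
Milius~\cite{UACM} goes through profinite monads, unary presentations and a
duality for profinite $\D$-algebras. That of Salamanca~\cite{Sal} dualises a
Birkhoff theorem into a statement on coalgebras for a comonad, from which the
derivatives are read off in each instance.

The purpose of the present paper is to prove the theorem of Chen and Urbat, in
its full generality, without any of these tools. To each object $X$ of the
three categories we attach a binary relation $\Eq(X)$ on a free profinite
$\D$-monoid, namely the set of inequations that $X$ satisfies. These relations
are the objects of a fourth category $\LTH$, and one argument gives all three
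isomorphisms below.
\[
\xymatrix{
\LAN \ar[dr]_{\Eq}^{\cong} & \LPV \ar[d]_{\Eq}^{\cong}
  & \PFM \ar[dl]^{\Eq}_{\cong}\\
& \LTH &
}
\]
The opfibration property then has to be checked only for $\LTH$, where it takes
a few lines. The key observation is that preduality is needed only for an
\textbf{Interpolation Lemma}: a language can be built from finitely many others
by the operations of $\C$ precisely when its values are determined by theirs.
No infinite algebra, automaton or monoid is ever dualised. Beyond elementary
category theory, we assume only the homomorphism theorem and basic facts on
compact spaces.

The closest earlier work is the equational theory of Gehrke, Grigorieff and
Pin~\cite{GGP}, in the presentation of Straubing and Weil~\cite{SW}. There it
is shown that a lattice of regular languages is defined by profinite equations,
using a compactness argument followed by a disjunctive normal form. We take
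over this plan and the compactness argument, and the Interpolation Lemma
replaces the normal form. That lemma is itself a version of the interpolation
condition known from natural duality theory~\cite{CD}. We also use the
syntactic $\D$-monoids of Ad\'amek, Milius and Urbat~\cite{AMU}, and the passage
to pseudovarieties is the usual argument for Birkhoff's theorem. Our
contribution is to show that these elementary ingredients, all proved below,
suffice for every predual pair and for the entire fibrational statement.

\section{Preliminaries}

In this section we recall the setting of~\cite{CU} and state the two algebraic
lemmas that we need. Appendix~\ref{app:standard} verifies the standard facts
mentioned along the way, and Appendix~\ref{app:proofs} contains the proofs not
given in the main text. Signatures are finitary. Operations and morphisms of
ordered algebras are monotone, and varieties of ordered algebras are specified
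by inequalities.

\begin{assumptions}\label{asm}
Throughout, $\C$ is a variety of algebras and $\D$ is a variety of algebras or
of ordered algebras, with the following properties:
\begin{enumerate}
\item both are \textbf{locally finite}, i.e.\ finitely generated algebras are
  finite;
\item they are \textbf{predual}, i.e.\ there is an equivalence
  $(-)^\partial\colon\D_f^{\mathit{op}}\to\C_f$ between their full
  subcategories of finite algebras;
\item every epimorphism of $\D$ is surjective;
\item $\D$ is \textbf{entropic}, i.e.\ any two of its operations commute.
\end{enumerate}
\end{assumptions}

\begin{notation}
If $\D$ is unordered, we read $\leq$ as equality. Subalgebras and products
carry the induced order. \textbf{Quotients} are surjective morphisms, taken up
to isomorphism, and $\Img(g)$ is the corestriction of $g$ to its image. For a
map $g$ from a set $A$ to a poset, and for a set $G$ of such maps, put
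\[
\ker g=\set{(x,y)\in A\times A}{g(x)\leq g(y)}
\qquad\text{and}\qquad \ker G=\bigcap_{g\in G}\ker g,
\]
with $\ker\emptyset=A\times A$. The \textbf{homomorphism theorem} says that a
morphism $g$ factors through a surjective morphism $e$ iff
$\ker e\subseteq\ker g$.
\end{notation}

\subsection{Preduality and interpolation}

Let $\mathbf{1}_\C$ and $\mathbf{1}_\D$ be the free algebras on one generator.
Put $O_\C=\mathbf{1}_\D^\partial$, and choose $O_\D\in\D_f$ with
$O_\D^\partial\cong\mathbf{1}_\C$. For $A\in\D_f$ there are natural bijections
\[
|A^\partial|\cong\C(\mathbf{1}_\C,A^\partial)\cong\D(A,O_\D).
\]
So we may take the elements of $A^\partial$ to be the morphisms $A\to O_\D$,
and $h^\partial$ to be precomposition with $h$. The case $A=\mathbf{1}_\D$
identifies the carriers of $O_\C$ and $O_\D$, and we write $O$ for both. An
element $a\in A$ is a morphism $\mathbf{1}_\D\to A$, whose dual
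$A^\partial\to O_\C$ is evaluation at $a$. Since all these evaluations are
$\C$-morphisms, \emph{the operations of $A^\partial$ are pointwise}.

\begin{lemma}[Interpolation]\label{lem:int}
Let $A$ be an algebra in $\D$.
\begin{enumerate}
\item For a finite set $G$ of $\D$-morphisms $A\to O$, the $\C$-subalgebra of
  $O^{|A|}$ generated by $G$ consists of precisely those $\D$-morphisms
  $L\colon A\to O$ with $\ker G\subseteq\ker L$.
\item If $A$ is finite, then $x\leq y$ in $A$ iff $\varphi(x)\leq\varphi(y)$
  for all $\varphi\in A^\partial$.
\end{enumerate}
\end{lemma}

\begin{example}
The standard pairs $\C/\D$ are boolean algebras/sets, bounded distributive
lattices/posets, semilattices/semilattices (with $0$), and vector
spaces/vector spaces (over $\mathbb{Z}_2$). For the first two,
Lemma~\ref{lem:int}.1 amounts to the disjunctive normal form. For the last, it
says that a linear form vanishing wherever $g_1,\dots,g_n$ vanish is a linear
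combination of them. In all four cases $O$ has two elements, but we shall not
assume this.
\end{example}

\subsection{Local pseudovarieties of $\D$-monoids}

A \textbf{$\D$-monoid} is an algebra of $\D$ with a monoid structure whose
translations $x\mapsto ax$ and $x\mapsto xa$ are $\D$-morphisms. Morphisms of
$\D$-monoids preserve both structures, and the homomorphism theorem holds for
them too. The free $\D$-monoid on a finite alphabet $\Sigma$ is the free
$\D$-algebra $\fr\Sigma$ on the set of words, with multiplication extending
concatenation.

A \textbf{finite $\Sigma$-generated $\D$-monoid} is a finite quotient
$e\colon\fr\Sigma\epito M$. The \textbf{subdirect product} of $e_1,\dots,e_n$
($n\geq0$) is $\Img\langle e_1,\dots,e_n\rangle$; its kernel is
$\ker\{e_1,\dots,e_n\}$.

\begin{definition}
A \textbf{local pseudovariety} over $\Sigma$ is a set $P$ of finite
$\Sigma$-generated $\D$-monoids that contains all quotients and all finite
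subdirect products of its members.
\end{definition}

\subsection{Local varieties of languages in $\C$}

A \textbf{language} is a function $L\colon\Sigma^*\to O$, which we identify
with its extension to a $\D$-morphism $\fr\Sigma\to O$. Operations of $\C$ act
on languages pointwise. By Lemma~\ref{lem:int}.1 they take morphisms to
morphisms, so it does not matter whether we compute them on $\Sigma^*$ or on
$\fr\Sigma$. The \textbf{derivatives} of $L$ are the languages
\[
u^{-1}Lv^{-1}\colon x\mapsto L(uxv)\qquad(u,v\in\Sigma^*).
\]
A language is \textbf{regular} if a finite automaton with outputs in $O$
computes it. It then has finitely many derivatives, all of them regular. By
the product construction for automata, the regular languages form a
$\C$-algebra $\Reg(\Sigma)$.

\begin{definition}\label{def:locvar}
A \textbf{local variety of languages} over $\Sigma$ in $\C$ is a subalgebra
$V$ of $\Reg(\Sigma)$ that contains all derivatives of its members.
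\end{definition}

In~\cite{CU} this notion is phrased in terms of coalgebras; see
Appendix~\ref{app:standard} for the translation.

\begin{lemma}[Syntactic $\D$-monoid, cf.~\cite{AMU}]\label{lem:syn}
For every $L\in\Reg(\Sigma)$ there is a finite $\Sigma$-generated $\D$-monoid
$e_L$ with $\ker e_L=\ker\set{u^{-1}Lv^{-1}}{u,v\in\Sigma^*}$.
\end{lemma}

Call a morphism with domain $\fr\Sigma$ \textbf{recognisable} if it has the
form $\varphi h$, where $h\colon\fr\Sigma\to M$ is a morphism into a finite
$\D$-monoid and $\varphi\colon M\to A$ is a morphism of $\D_f$. The regular
languages are exactly the recognisable morphisms into $O$. Indeed, a regular
$L$ factors through $e_L$, and $\varphi h$ is computed by an automaton with
state set $M$. In particular, for a $\D$-monoid morphism
$f\colon\fr\Sigma\to\fr\Delta$ and $L\in\Reg(\Delta)$, the \textbf{preimage}
$Lf$ is regular.

\section{Profinite $\D$-Monoids}

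A \textbf{profinite $\D$-monoid} is a cofiltered limit of finite $\D$-monoids,
with the limit topology. Equivalently, it is a closed submonoid of a product of
finite discrete $\D$-monoids; so it is a compact Hausdorff space. The limit of
all finite quotients of $\fr\Sigma$ is denoted by $\pfr\Sigma$. A
\textbf{$\Sigma$-generated profinite $\D$-monoid} is a continuous surjective
$\D$-monoid morphism $\pi$ from $\pfr\Sigma$ onto a profinite $\D$-monoid,
taken up to isomorphism.

\begin{rem}\label{rem:ext}
The canonical morphism $\eta\colon\fr\Sigma\to\pfr\Sigma$ has dense image.
Every recognisable morphism $g$ extends along $\eta$ to a unique continuous map
$\widehat g$, and every $\D$-monoid morphism $f\colon\fr\Sigma\to\fr\Delta$
extends to a unique continuous map $\widehat f\colon\pfr\Sigma\to\pfr\Delta$.
Extensions of $\D$-monoid morphisms are $\D$-monoid morphisms. By uniqueness,
$\widehat{gf}=\widehat g\widehat f$ and
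$\widehat{\varphi h}=\varphi\widehat h$.
\end{rem}

\subsection{Profinite inequations}

We think of a pair $(x,y)$ of elements of $\pfr\Sigma$ as a profinite
inequation $x\leq y$.

\begin{definition}
For a recognisable morphism $g$, a set $G$ of recognisable morphisms and a
$\Sigma$-generated profinite $\D$-monoid $\pi$, put
\[
\Eq(g)=\ker\widehat g,\qquad \Eq(G)=\ker\set{\widehat g}{g\in G},\qquad
\Eq(\pi)=\ker\pi.
\]
\end{definition}

This defines, in particular, $\Eq(V)$ and $\Eq(P)$ for local varieties $V$ and
local pseudovarieties $P$. Entailment between inequations is a finitary matter:

\begin{lemma}[Compactness, cf.~\cite{GGP,SW}]\label{lem:comp}
Let $g$ and all members of $G$ be recognisable morphisms on $\fr\Sigma$. Then
$\Eq(G)\subseteq\Eq(g)$ iff $\ker G_0\subseteq\ker g$ for some finite
$G_0\subseteq G$.
\end{lemma}

It follows that each of our three structures can be recovered from its
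inequations.

\begin{lemma}\label{lem:mem}
Let $V$ be a local variety and $P$ a local pseudovariety over $\Sigma$, and let
$\pi$ be a $\Sigma$-generated profinite $\D$-monoid.
\begin{enumerate}
\item A regular language $L$ lies in $V$ iff $\Eq(V)\subseteq\Eq(L)$.
\item A recognisable morphism $g$ factors through a member of $P$ iff
  $\Eq(P)\subseteq\Eq(g)$. In particular, a finite $\Sigma$-generated
  $\D$-monoid $e$ lies in $P$ iff $\Eq(P)\subseteq\Eq(e)$.
\item A continuous morphism $k$ from $\pfr\Sigma$ to a profinite $\D$-monoid
  factors continuously through $\pi$ iff $\Eq(\pi)\subseteq\ker k$.
\end{enumerate}
\end{lemma}

\subsection{Local theories}

\begin{definition}
A \textbf{local theory} over $\Sigma$ is a relation of the form $R=\Eq(H)$,
where $H$ is a set of $\D$-monoid morphisms from $\fr\Sigma$ into finite
$\D$-monoids.
\end{definition}

\begin{rem}\label{rem:inv}
With a local theory $R=\Eq(H)$ we associate
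\begin{align*}
V_R&=\set{L\in\Reg(\Sigma)}{R\subseteq\Eq(L)},\\
P_R&=\set{e\colon\fr\Sigma\epito M}{M\text{ a finite $\D$-monoid and }
  R\subseteq\Eq(e)},\\
\pi_R&=\Img\langle\widehat h\rangle_{h\in H}.
\end{align*}
\end{rem}

\begin{theorem}\label{thm:obj}
The map $\Eq$ is a bijection from each of the following onto the set of local
theories over $\Sigma$: the local varieties of languages over $\Sigma$ in $\C$,
the local pseudovarieties over $\Sigma$, and the $\Sigma$-generated profinite
$\D$-monoids. The inverses send $R$ to $V_R$, $P_R$ and $\pi_R$, respectively.
\end{theorem}

\section{Fibrations for Languages, Monoids and Theories}

We now let the alphabet vary. The category $\Base$ has the finite alphabets as
objects, and its morphisms $\Sigma\to\Delta$ are the $\D$-monoid morphisms
$f\colon\fr\Sigma\to\fr\Delta$. We apply $\widehat f$ to pairs componentwise.

\begin{definition}
The objects of the categories $\LAN$, $\LPV$, $\PFM$ and $\LTH$ are the pairs
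$(\Sigma,X)$ where $X$ is, respectively, a local variety of languages, a local
pseudovariety, a $\Sigma$-generated profinite $\D$-monoid or a local theory
over $\Sigma$. A morphism $(\Sigma,X)\to(\Delta,Y)$ is a morphism
$f\colon\Sigma\to\Delta$ of $\Base$ subject to the following condition:
\begin{quote}
\begin{description}
\item[$\LAN$:] $Lf\in X$ for every $L\in Y$;
\item[$\LPV$:] $ef$ factors through a member of $X$ for every $e\in Y$;
\item[$\PFM$:] $Y\circ\widehat f$ factors continuously through $X$;
\item[$\LTH$:] $\widehat f[X]\subseteq Y$.
\end{description}
\end{quote}
The projections to $\Base$ are denoted by $p$, $q$, $q'$ and $t$, in this
order.
\end{definition}

The first three are the categories of~\cite{CU}. All four projections are
faithful, and for such functors the fibrational vocabulary is as follows.

\begin{definition}
A faithful functor $r\colon\mathscr{E}\to\mathscr{B}$ is an
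\textbf{opfibration} if every $f\colon rX\to J$ lifts to a morphism $X\to Y$
with the following property: a morphism $g\colon J\to rZ$ lifts to $Y\to Z$
whenever $gf$ lifts to $X\to Z$. An \textbf{isomorphism} of opfibrations is an
isomorphism of categories commuting with the projections. A \textbf{global
section} of $r$ is a functor right inverse to $r$.
\end{definition}

Let $(\Sigma,X)$ and $(\Delta,Y)$ be objects of $\LAN$, of $\LPV$ or of $\PFM$.
The relation $\widehat f^{-1}[\Eq(Y)]$ equals $\bigcap_{g\in Y}\Eq(gf)$ in the
first two cases, and $\ker(Y\circ\widehat f)$ in the third. So the three parts
of Lemma~\ref{lem:mem} say that
\[
f\text{ is a morphism }(\Sigma,X)\to(\Delta,Y)
\quad\text{iff}\quad \widehat f[\Eq(X)]\subseteq\Eq(Y).
\]
Together with Theorem~\ref{thm:obj}, this shows that
$(\Sigma,X)\mapsto(\Sigma,\Eq(X))$ and $f\mapsto f$ define an isomorphism from
each of the three categories onto $\LTH$, commuting with the projections.

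It remains to see that $t$ is an opfibration. Local theories are closed under
intersections and under preimages, because
\[
\bigcap_i\Eq(H_i)=\Eq\Bigl(\bigcup_iH_i\Bigr)\qquad\text{and}\qquad
\widehat g^{-1}[\Eq(H)]=\Eq(\set{hg}{h\in H}).
\]
Given $(\Sigma,R)$ and $f\colon\Sigma\to\Delta$, let $S$ be the least local
theory over $\Delta$ containing $\widehat f[R]$. Then $f$ is a morphism
$(\Sigma,R)\to(\Delta,S)$. If $gf$ is a morphism $(\Sigma,R)\to(\Gamma,T)$,
then the local theory $\widehat g^{-1}[T]$ contains $\widehat f[R]$, and hence
contains $S$. So $g$ is a morphism $(\Delta,S)\to(\Gamma,T)$. We have proved:

\begin{theorem}[Fibrational Variety Theorem]\label{thm:main}
The functors $p$, $q$, $q'$ and $t$ are isomorphic opfibrations over $\Base$.
\end{theorem}

\begin{rem}
The isomorphisms are the expected ones. Suppose that $\Eq(V)=\Eq(P)=\Eq(\pi)$.
By Lemma~\ref{lem:mem}, $V$ consists of the languages that factor through a
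member of $P$, and $P$ consists of those $e$ for which $\widehat e$ factors
through $\pi$. Moreover $\pi=\Img\langle\widehat e\rangle_{e\in P}$. This image
is closed and dense in the limit of $P$, so the codomain of $\pi$ is that
limit.
\end{rem}

\section{Eilenberg-type Correspondences}

A global section of any of our opfibrations is a family $(X_\Sigma)$, indexed
by the finite alphabets, such that every $f\colon\Sigma\to\Delta$ is a morphism
$(\Sigma,X_\Sigma)\to(\Delta,X_\Delta)$. As in~\cite{CU}, the global sections
of $p$ are the \textbf{varieties of languages in $\C$}, i.e.\ the families of
local varieties closed under preimages. Those of $q'$ are the
\textbf{profinite equational theories}. A \textbf{pseudovariety of
$\D$-monoids} is a class of finite $\D$-monoids closed under finite products,
submonoids and quotients.

\begin{rem}\label{rem:models}
\begin{enumerate}
\item A pseudovariety $\V$ determines the sets $P_\Sigma$ of all finite
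  $\Sigma$-generated $\D$-monoids with codomain in $\V$, and thus the family
  $(\Eq(P_\Sigma))$.
\item A global section $(R_\Sigma)$ of $t$ determines its class of
  \textbf{models}. These are the finite $\D$-monoids $M$ such that
  $R_\Sigma\subseteq\Eq(h)$ for every $\Sigma$ and every $\D$-monoid morphism
  $h\colon\fr\Sigma\to M$. By Lemma~\ref{lem:mem}.3, this means that every
  continuous morphism $\pfr\Sigma\to M$ factors through $\pi_{R_\Sigma}$.
\end{enumerate}
\end{rem}

\begin{theorem}\label{thm:sec}
The two constructions of Remark~\ref{rem:models} are mutually inverse
bijections between pseudovarieties of $\D$-monoids and global sections of $t$.
\end{theorem}

Isomorphic opfibrations have corresponding global sections, so
Theorems~\ref{thm:main} and~\ref{thm:sec} give the second half of the result of
Chen and Urbat.

\begin{theorem}[General Variety Theorem]
Varieties of languages in $\C$, pseudovarieties of $\D$-monoids and profinite
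equational theories of $\D$-monoids are in bijective correspondence.
\end{theorem}

The remaining correspondences of~\cite{CU} follow as they do there. For a
subcategory $\mathsf{C}$ of $\Base$, the global sections of the restrictions of
$p$ and $q'$ to $\mathsf{C}$ are called \textbf{$\mathsf{C}$-varieties of
languages} and \textbf{profinite equational $\mathsf{C}$-theories}. The
isomorphisms of Theorem~\ref{thm:main} restrict to $\mathsf{C}$, and we obtain:

\begin{theorem}[General Variety Theorem for $\mathsf{C}$-varieties]
For every subcategory $\mathsf{C}$ of $\Base$, the $\mathsf{C}$-varieties of
languages in $\C$ correspond bijectively to the profinite equational
$\mathsf{C}$-theories of $\D$-monoids.
\end{theorem}

If $\mathsf{C}$ consists of one alphabet and its identity morphism, this is the
local variety theorem. If it consists of one alphabet and all its
endomorphisms, it is the theorem on fully invariant local varieties.

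\section{Conclusions and Future Work}

We have derived the fibrational variety theorem from three short lemmas, on
interpolation, syntactic monoids and compactness. The division of labour
between the hypotheses is visible in the proof. Preduality and the surjectivity
of epimorphisms serve only to establish Lemma~\ref{lem:int}, and entropy serves
only to describe the free $\D$-monoids.

We have confined ourselves to monoids, and make no claim about the more general
theorems for monads in~\cite{UACM,Sal}. Since Lemma~\ref{lem:int} does not
mention multiplication, it would be natural to ask how much of those theorems
can be obtained by replacing Lemma~\ref{lem:syn}. The recent fibrational study
of syntactic quotients by Beohar, Cruchten and Struth~\cite{BCS} may be useful
for this purpose.

\appendix

\section{Standard facts}\label{app:standard}

Nothing in this section is new. The verifications are included to keep the
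paper self-contained.

\paragraph{Free $\D$-monoids (see~\cite{AMMU14}).}
By entropy, the $\D$-endomorphisms of $\fr\Sigma$ form a $\D$-algebra under
pointwise operations. Send each word $u$ to the endomorphism extending
$w\mapsto uw$, and extend this assignment to a $\D$-morphism on $\fr\Sigma$.
The result is a multiplication that extends concatenation and is a
$\D$-morphism in each variable. The monoid laws hold because they hold on the
generating set of words. For the same reason, the extension to $\fr\Sigma$ of a
monoid morphism from $\Sigma^*$ into a $\D$-monoid is multiplicative. Thus
$\fr\Sigma$ is free on $\Sigma$.

\paragraph{Profinite $\D$-monoids.}
A limit of finite $\D$-monoids is a closed submonoid of their product.
Conversely, a closed submonoid of a product is the cofiltered limit of its
images in the finite subproducts.

For Remark~\ref{rem:ext}, let $P$ be a local pseudovariety. As $P$ is closed
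under subdirect products, the fibres of the projections $\pr_e$ ($e\in P$) form
a base for the topology of its limit. Each $e$ is surjective, so $\fr\Sigma$
has dense image in this limit. This applies in particular to $\pfr\Sigma$, and
makes continuous extensions unique. A recognisable morphism can be written as
$\varphi e$ with $e$ a finite quotient of $\fr\Sigma$, and $\varphi\,\pr_e$
extends it. For $f\colon\fr\Sigma\to\fr\Delta$, the morphisms $\widehat{ef}$,
with $e$ ranging over the finite quotients of $\fr\Delta$, form a cone by
uniqueness of extensions. Its mediating morphism is $\widehat f$.

\paragraph{The rational fixpoint.}
This paragraph serves only to compare definitions. In~\cite{CU} a local variety
is a subcoalgebra, closed under right derivatives, of the colimit
$\rho T_\Sigma$ of all finite coalgebras $Q\to O_\C\times Q^\Sigma$ in $\C$.
Make $\Reg(\Sigma)$ a coalgebra with output $L\mapsto L(\varepsilon)$ and
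transitions $L\mapsto a^{-1}L$. It is the directed union of its finite
subcoalgebras, since the left derivatives of finitely many regular languages
generate a finite subalgebra closed under transitions. Sending each state to
the language it computes gives a cocone from the finite coalgebras to
$\Reg(\Sigma)$. Each map of this cocone factors through a finite subcoalgebra,
and on finite subcoalgebras it is the inclusion. Hence
$\rho T_\Sigma=\Reg(\Sigma)$, and Definition~\ref{def:locvar} agrees
with~\cite{CU}.

\section{Proofs}\label{app:proofs}

\subsection*{Proof of Lemma~\ref{lem:int}}

Let $e\colon A\epito B$ be the corestriction of
$\langle g\rangle_{g\in G}\colon A\to O^G$ to its image. Then $B$ is finite and
$\ker e=\ker G$.

(1) By the homomorphism theorem, the morphisms $L$ with
$\ker G\subseteq\ker L$ are the composites $\varphi e$ with
$\varphi\in B^\partial$. The map $\varphi\mapsto\varphi e$ is a $\C$-morphism
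$B^\partial\to O^{|A|}$, since operations are pointwise, and it sends the
projection $\pr_g\colon B\to O$ to $g$. So it suffices to show that the
subalgebra $Q\subseteq B^\partial$ generated by the projections is all of
$B^\partial$.

By preduality, the inclusion of $Q$ is, up to isomorphism, the dual of an
epimorphism $s\colon B\to B'$ of $\D_f$. That is,
$Q=\set{\psi s}{\psi\in(B')^\partial}$. Any two parallel $\D$-morphisms out of
$B'$ take values in a common finite subalgebra. Hence $s$ is an epimorphism in
$\D$ as well, and so it is surjective. Every projection factors through $s$, so
$s(x)\leq s(y)$ implies $x\leq y$. Thus $s$ is an isomorphism, and
$Q=B^\partial$.

(2) Take $G=A^\partial$. Then $e^\partial\colon B^\partial\to A^\partial$ is
injective because $e$ is surjective, and it is surjective because every $g\in G$
factors through $e$. A bijective $\C$-morphism is an isomorphism, so $e$ is an
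isomorphism. Hence $\ker G=\ker e$ is the order of $A$. \qed

\subsection*{Proof of Lemma~\ref{lem:syn}}

Let $G$ be the finite set of derivatives of $L$, and let
$e_L\colon\fr\Sigma\epito B$ be the corestriction of
$\langle g\rangle_{g\in G}\colon\fr\Sigma\to O^G$ to its image. Then
$(x,y)\in\ker e_L$ iff
\[
L(uxv)\leq L(uyv)
\]
for all words $u$ and $v$. Both sides are $\D$-morphisms in $u$ and in $v$, and
the set on which one morphism lies below another is a subalgebra. Since the
words generate $\fr\Sigma$, the inequality holds for all words iff it holds for
all $u,v\in\fr\Sigma$. Therefore $\ker e_L$ is stable under left and right
multiplication. It follows that $e_L(x)\,e_L(y):=e_L(xy)$ defines a monoid
structure on $B$, whose translations are $\D$-morphisms by the homomorphism
theorem. \qed

\subsection*{Proof of Lemma~\ref{lem:comp}}

The extension of a recognisable morphism is a continuous map into a finite
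discrete space, so its kernel is clopen in the compact space
$\pfr\Sigma\times\pfr\Sigma$. Hence $\Eq(G)\subseteq\Eq(g)$ iff
$\Eq(G_0)\setminus\Eq(g)$ is empty for some finite $G_0\subseteq G$. This set
is open, so it is empty iff it misses the dense image of $\eta\times\eta$, that
is, iff $\ker G_0\subseteq\ker g$. \qed

\subsection*{Proof of Lemma~\ref{lem:mem}}

The ``only if'' parts are clear. We prove the converses.

(1) Lemma~\ref{lem:comp} gives a finite $G_0\subseteq V$ with
$\ker G_0\subseteq\ker L$. By Lemma~\ref{lem:int}.1, $L$ lies in the subalgebra
generated by $G_0$, and hence in $V$.

(2) Lemma~\ref{lem:comp} gives a finite $G_0\subseteq P$ with
$\ker G_0\subseteq\ker g$. The subdirect product of $G_0$ lies in $P$, and $g$
factors through it by the homomorphism theorem. The second statement follows
because $P$ is closed under quotients.

(3) The homomorphism theorem gives the factor. It is continuous because $\pi$,
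being a continuous surjection of compact Hausdorff spaces, is a quotient map.
\qed

\subsection*{Proof of Theorem~\ref{thm:obj}}

The three maps are injective by Lemma~\ref{lem:mem}. We show that their values
are local theories, and then that every local theory is a value.

(a) $\Eq(P)$ is a local theory by definition. If the codomain of $\pi$ is a
closed submonoid of a product $\prod_iM_i$ of finite $\D$-monoids, then
$\Eq(\pi)=\Eq(\{\pr_i\pi\eta\}_i)$, since $\pr_i\pi$ is the continuous
extension of $\pr_i\pi\eta$. Finally, let $L\in V$. The derivatives of $L$ form
a finite subset of $V$ containing $L$, so Lemmas~\ref{lem:syn}
and~\ref{lem:comp} give $\Eq(V)\subseteq\Eq(e_L)\subseteq\Eq(L)$. Therefore
$\Eq(V)=\Eq(\set{e_L}{L\in V})$.

(b) Let $R=\Eq(H)$. The image of $\langle\widehat h\rangle_{h\in H}$ is
compact, hence closed. So $\pi_R$ is a $\Sigma$-generated profinite
$\D$-monoid, and its kernel is $R$.

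By Lemma~\ref{lem:comp}, the set $P_R$ contains every finite quotient $e$ of
$\fr\Sigma$ with $\ker G_0\subseteq\ker e$ for some finite $G_0\subseteq P_R$.
Hence it is closed under quotients and subdirect products. It contains
$\Img(h)$ for every $h\in H$, so $\Eq(P_R)=R$.

In the same way, Lemmas~\ref{lem:comp} and~\ref{lem:int}.1 show that $V_R$ is
closed under the operations of $\C$. It is closed under derivatives, because
$R$ is stable under multiplication and the extension of $u^{-1}Lv^{-1}$ is
$x\mapsto\widehat L(\eta(u)\,x\,\eta(v))$. For every $h\colon\fr\Sigma\to M$ in
$H$, it contains all the languages $\varphi h$ with $\varphi\in M^\partial$,
and $\bigcap_\varphi\Eq(\varphi h)=\Eq(h)$ by Lemma~\ref{lem:int}.2. So
$\Eq(V_R)=R$. \qed

\subsection*{Proof of Theorem~\ref{thm:sec}}

(a) Let $\V$ be a pseudovariety. Each $P_\Sigma$ is a local pseudovariety,
since a subdirect product is a submonoid of a finite product. A morphism $h$
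from $\fr\Sigma$ into a finite $\D$-monoid factors through a member of
$P_\Sigma$ iff its image lies in $\V$. This holds for $h=ef$ whenever
$e\in P_\Delta$ and $f\colon\Sigma\to\Delta$. Hence $(P_\Sigma)$ is a global
section of $q$, and $(\Eq(P_\Sigma))$ is one of $t$. By Lemma~\ref{lem:mem}.2,
a finite $M$ is a model iff every $h\colon\fr\Sigma\to M$ has its image in
$\V$. Since $\V$ is closed under submonoids and some such $h$ is surjective,
the models are exactly the members of $\V$.

(b) Let $(R_\Sigma)$ be a global section of $t$, and let $\V$ be its class of
models. It is closed under submonoids and finite products, because
$\Eq(mh)=\Eq(h)$ for an embedding $m$ and
$\Eq(\langle h_1,\dots,h_n\rangle)=\bigcap_i\Eq(h_i)$. It is closed under
quotients $s\colon M\epito N$, because by freeness every morphism
$\fr\Sigma\to N$ has the form $sh$, and $\Eq(h)\subseteq\Eq(sh)$. So $\V$ is a
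pseudovariety.

To see that $\V$ gives back $(R_\Sigma)$, it suffices by Theorem~\ref{thm:obj}
to show that a finite quotient $e\colon\fr\Delta\epito M$ lies in
$P_{R_\Delta}$ iff $M\in\V$. The ``if'' part is the definition of a model.
Conversely, suppose that $R_\Delta\subseteq\Eq(e)$. By freeness, every
$h\colon\fr\Sigma\to M$ has the form $ef$ for some $f\colon\Sigma\to\Delta$.
Then $\widehat f[R_\Sigma]\subseteq R_\Delta\subseteq\Eq(e)$, which says that
$R_\Sigma\subseteq\Eq(h)$. Hence $M\in\V$. \qed

\end{document}
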